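\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,lined,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\res}{res}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\allowdisplaybreaks

\title{The Approximation Threshold of Min-Max Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In min-max correlation clustering, the edges of a weighted graph carry positive
or negative labels, and the vertices must be partitioned so that the largest
disagreement of a cluster is as small as possible. Ahmadi, Galhotra, Khuller,
Saha and Schwartz gave a logarithmic approximation for this problem, which
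Kalhan, Makarychev and Zhou improved to $2+\varepsilon$.

We give a $\big(2-\Omega(1/\sqrt{\log t})\big)$-approximation for general
weighted graphs, where $t\le n$ is the number of vertices incident to negative
edges. The constant $2$ is optimal under the Unique Games Conjecture. Moreover,
a ratio of $2-\omega(1/\sqrt{\log n})$ would improve the best known algorithms
for both Vertex Cover and Min UnCut. The same results hold for min-max multicut.
For min-max correlation clustering we also obtain (i) a
$\big(2-\Omega(1/\sqrt{\log r})\big)$-approximation on graphs with no $K_r$
minor, and (ii) an exact $\mathcal{O}(n^3)$-time algorithm on unweighted
complete graphs.
\end{abstract}

\section{Introduction}

Correlation clustering, due to Bansal, Blum and Chawla~\cite{BBC}, asks for a
partition of a graph whose edges are labeled positive or negative. A positive
edge is a disagreement if it joins two clusters, and a negative edge is a
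disagreement if it lies inside one. The number of clusters is not prescribed.
The total weight of disagreements can be approximated within
$\mathcal{O}(\log n)$~\cite{DEFI}. Puleo and Milenkovic~\cite{PM} proposed
minimizing the largest disagreement at a vertex instead, and Charikar, Gupta
and Schwartz~\cite{CGS} gave an $\mathcal{O}(\sqrt n)$-approximation for that
objective on general graphs.

This paper concerns the cluster-wise objective of Ahmadi et al.~\cite{AGKSS},
which is the largest disagreement of a cluster. It is modeled on the min-max
multiway cut problem of Svitkina and Tardos~\cite{ST}. Building on Bansal et
al.~\cite{BFK}, Ahmadi et al.\ obtained the ratio
$\mathcal{O}(\sqrt{\log n\cdot\max\{\log|E^-|,\log k\}})$, where $E^-$ is the
set of negative edges and $k$ is the number of clusters of an optimal solution.
They proved a corresponding bound for min-max multicut. They also obtained the
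ratios $\mathcal{O}(r^2)$ on graphs with no $K_{r,r}$ minor and $14$ on
unweighted complete graphs.

Kalhan, Makarychev and Zhou~\cite{KMZ} gave a $(2+\varepsilon)$-approximation on
all weighted graphs. To our knowledge this is the best previous bound, also for
minor-free graphs and for complete graphs. Recently, Atalig et al.~\cite{ACKMT}
studied a variant of min-max multicut on trees in which the parts must be
connected. They obtained the ratio $2+\varepsilon$, and $2$ for unit weights.

The natural benchmark for these problems is Vertex Cover. Its best known ratio is
$2-\Theta(1/\sqrt{\log n})$, due to Karakostas~\cite{Kar}. Khot and
Regev~\cite{KR} showed that every constant ratio below $2$ is NP-hard under the
Unique Games Conjecture, and a recent preprint~\cite{OAI} gives this hardness
without the conjecture. We show that min-max correlation clustering, which
contains Vertex Cover, can be approximated as well as Karakostas's algorithm
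approximates Vertex Cover.

\section{Results \& High Level Ideas}

Let $G=(V,E^+\cup E^-)$ have $n$ vertices, no loops, and nonnegative rational
edge weights $w$. For $S\subseteq V$, let $\delta(S)$ be the weight of the
positive edges with exactly one endpoint in $S$. Let $\cost(S)$ be $\delta(S)$
plus the weight of the negative edges with both endpoints in $S$. A
\emph{terminal} is an endpoint of a negative edge.

\begin{definition}[Min-max Correlation Clustering]
Find a partition $\mathcal{C}$ of $V$ that minimizes
$\max_{C\in\mathcal{C}}\cost(C)$. The minimum is denoted by $\OPT$.
\end{definition}

Our main result is the following. Throughout, $c$ denotes a positive absolute
constant.

\begin{theorem}\label{thm:main}
There is a randomized polynomial time algorithm that, given a weighted instance
with $t$ terminals, outputs with probability at least $1-2^{-n}$ a clustering in
which every cluster has cost at most
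\[
\Big(2-\frac{c}{\sqrt{\log (t+2)}}\Big)\cdot\OPT .
\]
The ratio $2$ is achieved deterministically with $n$ maximum flow computations.
\end{theorem}

Note that $t\le\min\{n,2|E^-|\}$. The result carries over to multicut.

\begin{definition}[Min-max Multicut]
Given a weighted graph (all edges positive) and $T$ source-sink pairs, find a
partition of the vertices that separates every pair and minimizes the largest
value of $\delta$ on a part.
\end{definition}

\begin{theorem}\label{thm:mc}
Min-max multicut has a randomized polynomial time approximation algorithm with
ratio $2-c/\sqrt{\log(T+2)}$, and a deterministic one with ratio $2$.
\end{theorem}

When a minor is excluded, the ratio is a constant below $2$.

\begin{theorem}\label{thm:minor}
If $G$ has no $K_r$ minor, the algorithm of Theorem~\ref{thm:main} has ratio
$2-c/\sqrt{\log r}$. The same holds for min-max multicut if the graph has no
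$K_r$ minor after the source-sink pairs are added as edges.
\end{theorem}

The algorithm does not need to know $r$, and its running time bound does not
depend on $r$. A graph with no $K_{r,r}$ minor has no $K_{2r}$ minor, so the
theorem applies to those graphs too. On complete graphs no approximation is
needed.

\begin{theorem}\label{thm:complete}
Min-max correlation clustering on unweighted complete graphs can be solved
exactly in time $\mathcal{O}(n^3)$. On complete graphs with weights in $[1,W]$
it can be solved exactly with $n^{\mathcal{O}(W)}$ arithmetic operations.
\end{theorem}

Our last theorem limits further progress on general graphs. In Min UnCut, the
vertices of a weighted graph are split into two sides so as to minimize the
weight of the edges that are not cut.

\begin{theorem}\label{thm:hard}
Suppose that min-max correlation clustering or min-max multicut has a polynomial
time $(2-\gamma(n))$-approximation, where $\gamma$ is efficiently computable and
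$n^{-\mathcal{O}(1)}\le\gamma(n)\le1$. Then, on graphs with $m$ vertices:
\begin{enumerate}
\item[(a)] Vertex Cover has a $(2-\gamma(m+1))$-approximation. This uses only
unweighted instances whose positive edges form a star.
\item[(b)] Min UnCut has a randomized algorithm with expected ratio
$16/\gamma(2m+1)$.
\end{enumerate}
\end{theorem}

By (a) and~\cite{KR}, the approximation threshold of both problems is exactly
$2$ under the Unique Games Conjecture. With the result of~\cite{OAI}, the
assumption $\mathrm{P}\ne\mathrm{NP}$ suffices. Part (a) also shows that the
pairs cannot be left out of the hypothesis of Theorem~\ref{thm:minor}.

We do not prove that the lower-order term is optimal. However, a ratio of
$2-\omega(1/\sqrt{\log n})$ would improve both~\cite{Kar} and the
$\mathcal{O}(\sqrt{\log n})$-approximation for Min UnCut of Agarwal, Charikar,
Makarychev and Makarychev~\cite{ACMM}. We also leave open whether there is an
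approximation scheme for each fixed excluded minor.

\subsection{High Level Ideas}

We start from the reduction of Kalhan et al.~\cite{KMZ}. It suffices to find,
for every vertex $z$, one cheap cluster that contains $z$, because such a cover
can be uncrossed into a partition without loss.

For a fixed $z$, a maximum flow in a doubled graph gives a lower bound $L$ and a
cluster of cost at most $2L$. This is the classical construction of roof
duality (see~\cite{BH}). It already beats the ratio $2$ unless the optimum is
very close to $L$. In that case we apply the SDP and the symmetric ball growing
of~\cite{ACMM} to the \emph{residual} network, so that the rounding loss
multiplies only the small difference between the optimum and $L$. The key step
is Lemma~\ref{lem:gain}. It shows that a partial solution saves, against the
bound $2L$, all the flow that enters negative edges at the vertices it decides.
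So it is enough to decide a constant fraction of the terminals, weighted by this
flow.

As in~\cite{Kar}, that fraction comes from the well-separated sets of Arora, Rao
and Vazirani~\cite{ARV}. We prove a local version of their theorem
(Lemma~\ref{lem:sep}), following the chaining argument with a variance bound
presented by Barak and Steurer~\cite{BS}. We add a penalty term to that
argument. It replaces the number of points by the number of sets of a cover that
contain any one point. For minor-free graphs, the covers of Conroy and
Filtser~\cite{CF} make this number polynomial in $r$. Earlier refinements
of~\cite{ARV} depend on the total number of covering balls~\cite{OT} or on the
local growth of balls~\cite{CNR}.

On complete graphs, it has been known since~\cite{BBC} that a cheap cluster
resembles the neighborhood of one of its vertices. We observe that in the
unweighted case a cluster that beats the singleton $\{z\}$ differs from a
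neighborhood in at most one vertex.

\section{Min-Max Correlation Clustering and Min-Max Multicut}\label{sec:general}

For $z\in V$ let $\OPT_z=\min\{\cost(S):z\in S\subseteq V\}$. Clearly
$\OPT_z\le\OPT$. We first show how to find a single cluster.

\begin{theorem}\label{thm:one}
Given $z$, one maximum flow computation yields a set that contains $z$ and has
cost at most $2\,\OPT_z$. A randomized polynomial time algorithm always returns
such a set, and with probability at least $1-e^{-2n}$ its cost is at most
$(2-c/\sqrt{\log(t+2)})\,\OPT_z$.
\end{theorem}

The vertex $z$ is fixed until Section~\ref{sec:agg}.

\subsection{Flow Relaxation}

Every vertex $v$ gives two \emph{literals} $v$ and $\bar v$, with
$\bar{\bar v}=v$. Let $\mathcal{L}=V\cup\bar V$ be the set of literals, and let
$\Gamma$ be the set of the $2t$ literals of terminals. Every edge $uv$ of $G$
gives two \emph{links} on $\mathcal{L}$, and every link consists of two opposite
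arcs.
\begin{itemize}
\item A positive edge gives the links $\{u,v\}$ and $\{\bar u,\bar v\}$. All
four arcs have capacity $w(uv)/2$.
\item A negative edge gives the links $\{u,\bar v\}$ and $\{v,\bar u\}$. The arcs
$(u,\bar v)$ and $(v,\bar u)$ have capacity $w(uv)/2$, and their reverses have
capacity $0$.
\end{itemize}
The \emph{mirror} of an arc $(a,b)$ is $(\bar b,\bar a)$, and it has the same
capacity. Let $\capa(X)$ be the capacity of the arcs leaving
$X\subseteq\mathcal{L}$. For $S\subseteq V$ put
$X(S)=S\cup\{\bar v:v\notin S\}$. A positive edge contributes its weight to
$\capa(X(S))$ if exactly one endpoint is in $S$, and a negative edge does so if
both are. All other edges contribute $0$. Hence $\capa(X(S))=\cost(S)$.

Let $f$ be a maximum flow from $z$ to $\bar z$, and let $L$ be its value. The
mirror image of $f$ is also such a flow. After averaging the two, we may assume
that $f(a,b)=f(\bar b,\bar a)$. The residual capacities
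\[
\res(a,b)=\capa(a,b)-f(a,b)+f(b,a)\ge0
\]
are then invariant under mirroring too. Let $\res(X)$ be their sum over the arcs
leaving $X$. Flow conservation gives
\begin{equation}\label{eq:res}
\capa(X)=L+\res(X)\qquad\text{whenever }z\in X\text{ and }\bar z\notin X .
\end{equation}
In particular $L\le\OPT_z$.

For $v\in V$, let $\mu(v)=\mu(\bar v)$ be the flow on the arcs from $v$ to
$\bar V$. By symmetry it equals the flow on the arcs from $V$ to $\bar v$. The
measure $\mu$ vanishes outside $\Gamma$. No flow goes from $\bar V$ to $V$, so
$\mu(V)=L$ and $\mu(\Gamma)=2L$. Call a set of literals \emph{consistent} if it
contains at most one literal of each vertex.

\begin{lemma}\label{lem:gain}
If $X$ is consistent and $z\in X$, then
\[
\cost(X\cap V)\le 2L+2\res(X)-\mu(X).
\]
\end{lemma}
\begin{proof}
Write $X=A\cup\bar B$, where $A,B\subseteq V$ are disjoint and $z\in A$. Let $N$
be the capacity of the arcs from $A$ to $\bar V\setminus\bar B$. A negative edge
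inside $A$ contributes its full weight to $N$. Therefore
\begin{equation}\label{eq:twocap}
2\capa(X)=\delta(A)+\delta(B)+2N\ge\cost(A)+\delta(B)+N .
\end{equation}
The set $B$ contains neither $z$ nor $\bar z$. At least $\mu(B)$ units of flow
leave it, and the arcs entering it have capacity $\delta(B)/2$. Hence
$2\mu(B)\le\delta(B)$. Of the flow from $A$ to $\bar V$, at most $\mu(B)$ enters
$\bar B$ and at most $N$ enters $\bar V\setminus\bar B$. Hence
$\mu(A)\le\mu(B)+N$. Together these give
$\mu(X)=\mu(A)+\mu(B)\le\delta(B)+N$. Now apply \eqref{eq:twocap} and
\eqref{eq:res}. \qed
\end{proof}

\begin{corollary}\label{cor:two}
Let $R$ be the set of literals reachable from $z$ along arcs of positive
residual capacity. Then $z\in R\cap V$ and $\cost(R\cap V)\le2L$.
\end{corollary}
\begin{proof}
Suppose that $a,\bar a\in R$. The mirror of a residual path from $z$ to $\bar a$
is a residual path from $a$ to $\bar z$. So $f$ has an augmenting path, which is
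impossible. Thus $R$ is consistent. Since $\res(R)=0$, Lemma~\ref{lem:gain}
gives the bound. \qed
\end{proof}

\subsection{SDP Relaxation}

The relaxation is the one of~\cite{ACMM}, with the residual capacities as
weights. It has a unit vector $x_a$ for each literal $a$. We write
$\rho(a,b)=\norm{x_a-x_b}^2/4$ and $h(a)=\rho(z,a)$.
\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{align*}
\min\ &\textstyle\sum_{\text{arcs }(a,b)}\res(a,b)\cdot
  \tfrac12\big(\rho(a,b)+h(b)-h(a)\big)\\
&\rho(a,b)+\rho(b,b')\ge\rho(a,b') &&\forall a,b,b'\in\mathcal{L}\\
&\norm{x_a}=1,\quad x_{\bar a}=-x_a &&\forall a\in\mathcal{L}
\end{align*}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:sdp}
The optimal value $\eta$ of the SDP is at most $\OPT_z-L$.
\end{lemma}
\begin{proof}
Let $S$ attain $\OPT_z$. Assign one unit vector to all literals in $X(S)$, and
its negative to all others. Then $\frac12(\rho(a,b)+h(b)-h(a))$ is $1$ if $(a,b)$
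leaves $X(S)$, and $0$ otherwise. By \eqref{eq:res} the objective value is
$\res(X(S))=\OPT_z-L$. \qed
\end{proof}

Fix an optimal solution.\footnote{As usual, we suppress the numerical error in
solving the SDP and in sampling Gaussians. The estimates below have room for it.
For instance, an additive error of $\Delta L/400$ in $\eta$ changes the constant
$1.97$ in the proof of Lemma~\ref{lem:ratio} to $1.99$.}
Give each link $\{a,b\}$ the length $\rho(a,b)$. Let $D(a,b)$ be the minimum of
$1$ and the shortest path distance from $a$ to $b$ along links. Then $D$ is a
pseudometric, $D\ge\rho$ with equality on links, $D(\bar a,\bar b)=D(a,b)$, and
$D(a,\bar a)=1$. Define
\[
d(a,b)=\tfrac12\big(D(a,b)+h(b)-h(a)\big).
\]
Since $D(a,b)\ge\rho(a,b)\ge|h(a)-h(b)|$, the function $d$ is nonnegative. It
satisfies $d(a,a)=0$ and the directed triangle inequality. Since
$h(\bar a)=1-h(a)$, we have $d(a,b)=d(\bar b,\bar a)$. Finally,
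$\eta=\sum_{\text{arcs}}\res(a,b)\,d(a,b)$.

\subsection{Approximation Algorithm}

Put $\theta=10^{-4}$. Given $0<\Delta<1$, we say that two literals $a,b$ are
\emph{in conflict} if $D(a,\bar b)\le\Delta$. This relation is symmetric, and no
literal is in conflict with itself. Algorithm~\ref{alg:one} selects literals by a
random projection, removes the conflicts with a greedy fractional matching, and
grows a ball around the remaining literals. It scans the pairs of vertices in an
order that is fixed in advance.

\begin{algorithm}[ht]
\caption{Finding a Cluster that Contains $z$}\label{alg:one}
Compute $f$, $L$, $\mu$ and $R$, and record $R\cap V$. If $L=0$, return this set\;
Solve the SDP and compute $D$ and $d$\;
\For{$J=1,\dots,\lceil\sqrt{2\ln 4n}\,\rceil$, repeating each value $20n$ times}{
  Set $\Delta=\theta/(20J)$, and $\ell(a)=0$ for all $a\in\Gamma$\;
  Sample a standard Gaussian vector $g$, and let
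    $Q=\{a\in\Gamma:\ip{g}{x_a}\ge1\}$\;
  \For{each pair of vertices that has literals $a,b\in Q$ in conflict}{
    Set $y_{ab}=y_{ba}=\min\{\mu(a)-\ell(a),\,\mu(b)-\ell(b)\}$, and add it to
      $\ell(a)$ and $\ell(b)$\;
  }
  Let $P=\{a\in Q:\ell(a)<\mu(a)\}$\;
  Let $P'$ be whichever of $\{a\in P:h(a)\le\frac12\}$ and
    $\{\bar a:a\in P,\ h(a)>\frac12\}$ has larger measure $\mu$\;
  Let $\varphi(a)=\min\{d(p,a):p\in P'\cup\{z\}\}$ and
    $X_\tau=\{a\in\mathcal{L}:\varphi(a)\le\tau\}$\;
  Record the at most $2n$ distinct sets $X_\tau\cap V$ with $0\le\tau<\Delta/4$\;
}
\Return the cheapest recorded set\;
\end{algorithm}

\subsection{Analysis}

Every recorded set contains $z$. We first bound the cost obtained in one
iteration in terms of $\mu(P)$.

\begin{lemma}\label{lem:ball}
Each iteration records a set of cost at most $2L+8\eta/\Delta-\mu(P)/2$.
\end{lemma}
\begin{proof}
After a conflict is processed, one of its literals has $\ell=\mu$. So $P$
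contains no conflict. Complementing both literals preserves conflicts, so $P'$
contains none either. Also $\mu(P')\ge\mu(P)/2$, and $h\le\frac12$ on $P'$. For
$p,p'\in P'\cup\{z\}$ we have
\begin{equation}\label{eq:far}
d(p,\bar p')=\tfrac12\big(D(p,\bar p')+1-h(p)-h(p')\big)\ge\Delta/2 .
\end{equation}
Indeed, if both lie in $P'$ then $D(p,\bar p')>\Delta$. Otherwise $h(z)=0$ makes
the expression at least $1/4$.

Let $0\le\tau<\Delta/4$. If $a,\bar a\in X_\tau$, then there are
$p,p'\in P'\cup\{z\}$ with $d(p,a)\le\tau$ and
$d(a,\bar p')=d(p',\bar a)\le\tau$. This contradicts \eqref{eq:far}. So $X_\tau$
is consistent, and it contains $P'\cup\{z\}$.

An arc $(a,b)$ leaves $X_\tau$ only if
$\varphi(a)\le\tau<\varphi(b)\le\varphi(a)+d(a,b)$. For $\tau$ uniform in
$[0,\Delta/4)$ this has probability at most $4d(a,b)/\Delta$. Hence
$\res(X_\tau)\le4\eta/\Delta$ for some $\tau$. Apply Lemma~\ref{lem:gain} to this
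$X_\tau$. \qed
\end{proof}

Next we bound $\mu(P)$ from below. The following notion is used only in the
analysis.

\begin{definition}
A \emph{hub system of size $s$} assigns to each $a\in\Gamma$ a set $H(a)$ of at
most $s$ literals, so that
\begin{itemize}
\item $D(a,p)\le\theta$ for all $p\in H(a)$, and
\item $H(a)\cap H(b)\ne\emptyset$ for all $a,b\in\Gamma$ with
$D(a,b)\le\theta/20$, including $a=b$.
\end{itemize}
\end{definition}

The sets $H(a)=\{p\in\Gamma:D(a,p)\le\theta\}$ always form a hub system of size
$2t$.

We use two standard facts about a standard Gaussian vector $g$
(see~\cite{BLM}). First, a $\lambda$-Lipschitz function of $g$ has variance at
most $\lambda^2$. Second, if the vectors $u_1,\dots,u_s$ have norm at most
$\lambda$, then $\E\max_i|\ip{g}{u_i}|\le\lambda\sqrt{2\ln2s}$.

\begin{lemma}\label{lem:sep}
Suppose that there is a hub system of size $s$. In an iteration with
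$J\ge\sqrt{2\ln 2s}$ we have $\E\mu(P)\ge L/5$.
\end{lemma}
\begin{proof}
A standard normal variable exceeds $1$ with probability more than $0.15$. So
$\E\mu(Q)\ge0.3L$. Write $\ell(\Gamma)=\sum_{a\in\Gamma}\ell(a)$. Since
$\mu(P)\ge\mu(Q)-\ell(\Gamma)$, it suffices to prove
$\E\ell(\Gamma)\le2L/25$.

Replacing $g$ by $-g$ complements every literal of $Q$. This preserves $\mu$,
the conflicts, and the order in which they are processed. So it exchanges
$\ell(a)$ and $\ell(\bar a)$. Both lie in $[0,\mu(a)]$, and therefore
\begin{equation}\label{eq:balance}
\E[\ell(a)-\ell(\bar a)]=0,\qquad|\ell(a)-\ell(\bar a)|\le\mu(a).
\end{equation}

For $a\in\Gamma$ and $j=0,\dots,J$, define the following functions of $g$:
\begin{align*}
\pi_a&=\max\big\{|\ip{g}{x_a-x_p}|:p\in H(a)\big\},\\
Z_a^j&=\max\big\{\ip{g}{x_b-x_a}-\pi_b:\ b\in\Gamma,\ D(a,b)\le j\Delta\big\}.
\end{align*}
Recall that $J\Delta=\theta/20$ and $\norm{x_a-x_b}\le2\sqrt{D(a,b)}$. So every
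difference of vectors in these definitions has norm at most
$2\sqrt\theta=1/50$. Thus $Z_a^j$ is $\frac1{25}$-Lipschitz, and the two Gaussian
facts give
\begin{equation}\label{eq:gauss}
\mathrm{Var}(Z_a^j)\le 1/25^2,\qquad\E\pi_a\le J/50 .
\end{equation}

Clearly $Z_a^j$ is nondecreasing in $j$, and the choice $b=a$ gives
$Z_a^0\ge-\pi_a$. If $D(a,b)\le J\Delta$, then $a$ and $b$ have a common hub, so
$\ip{g}{x_b-x_a}\le\pi_a+\pi_b$. This gives $Z_a^J\le\pi_a$. Hence the potential
$\Phi_j=\sum_{a\in\Gamma}\mu(a)\E Z_a^j$ satisfies
\begin{equation}\label{eq:total}
\Phi_J-\Phi_0\le2\sum_{a\in\Gamma}\mu(a)\E\pi_a\le\frac{2LJ}{25}.
\end{equation}

Now fix $j<J$, and let $a,b\in Q$ be in conflict. Every literal within
$D$-distance $j\Delta$ of $a$ is within $D$-distance $(j+1)\Delta$ of $\bar b$.
Therefore
\[
Z_{\bar b}^{j+1}\ge Z_a^j+\ip{g}{x_a-x_{\bar b}}
=Z_a^j+\ip{g}{x_a}+\ip{g}{x_b}\ge Z_a^j+2 .
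\]
Put $y_{ab}=0$ for all pairs that were not processed, so that
$\ell(b)=\sum_a y_{ab}$. With all sums ranging over $\Gamma$,
\begin{align*}
\sum_a\mu(a)Z_a^{j+1}
&=\sum_a\big(\mu(a)-\ell(\bar a)\big)Z_a^{j+1}
  +\sum_b\sum_a y_{ab}\,Z_{\bar b}^{j+1}\\
&\ge\sum_a\big(\mu(a)-\ell(\bar a)\big)Z_a^{j}+\sum_a\ell(a)\big(Z_a^j+2\big)\\
&=\sum_a\mu(a)Z_a^j+2\ell(\Gamma)+\sum_a\big(\ell(a)-\ell(\bar a)\big)Z_a^j .
\end{align*}
By \eqref{eq:balance}, the expectation of $(\ell(a)-\ell(\bar a))Z_a^j$ is a
covariance. By Cauchy--Schwarz and \eqref{eq:gauss}, it is at least
$-\mu(a)/25$. Hence
\[
\Phi_{j+1}-\Phi_j\ge2\E\ell(\Gamma)-2L/25 .
\]
Summing over $j<J$ and comparing with \eqref{eq:total} gives
$\E\ell(\Gamma)\le2L/25$. \qed
\end{proof}

\begin{lemma}\label{lem:ratio}
Suppose that $L>0$ and that there is a hub system of size $s$. With probability
at least $1-e^{-2n}$, Algorithm~\ref{alg:one} returns a set of cost at most
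$(2-c/\sqrt{\log 2s})\,\OPT_z$.
\end{lemma}
\begin{proof}
A hub system of size $2t\le2n$ always exists, so we may assume $s\le 2n$. Then
the algorithm tries $J=\lceil\sqrt{2\ln2s}\,\rceil$. Let
$\Delta=\theta/(20J)$. We prove the ratio $2-\Delta/200$.

\textbf{Case 1:} $\OPT_z-L\ge\Delta\cdot\OPT_z/400$. By
Corollary~\ref{cor:two}, the first recorded set has cost at most
$2L\le(2-\Delta/200)\,\OPT_z$.

\textbf{Case 2:} $\OPT_z-L<\Delta\cdot\OPT_z/400$. By Lemma~\ref{lem:sdp},
$8\eta/\Delta\le\OPT_z/50$. The set $P$ is consistent, so $\mu(P)\le L$.
Lemma~\ref{lem:sep} then implies $\Pr[\mu(P)\ge L/10]\ge1/10$. This event occurs
in one of the $20n$ repetitions with probability at least $1-e^{-2n}$. When it
does, Lemma~\ref{lem:ball} gives a set of cost at most
\[
\frac{39}{20}L+\frac{\OPT_z}{50}\le1.97\,\OPT_z\le(2-\Delta/200)\,\OPT_z .
\]
In both cases the claimed ratio holds. \qed
\end{proof}

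Theorem~\ref{thm:one} follows from Corollary~\ref{cor:two} and from
Lemma~\ref{lem:ratio} with $s=2t$. If $L=0$, the returned set has cost $0$.

\subsection{Covering \& Aggregation}\label{sec:agg}

The next lemma is the reduction of Kalhan et al.~\cite{KMZ}. For cuts, this kind
of uncrossing goes back to~\cite{ST}. We include the proof.

\begin{lemma}\label{lem:agg}
Given $n$ sets of cost at most $\beta$ that cover $V$, one can find a partition
of $V$ into sets of cost at most $\beta$ with $\mathcal{O}(n^3)$ operations. In
particular, $\OPT=\max_z\OPT_z$.
\end{lemma}
\begin{proof}
For $A,B\subseteq V$, the quantity
$\delta(A)+\delta(B)-\delta(A\setminus B)-\delta(B\setminus A)$ is twice the
weight of the positive edges between $A\cap B$ and $V\setminus(A\cup B)$. The
weight of the negative edges inside a set cannot grow when the set shrinks. Hence
\begin{equation}\label{eq:posi}
\cost(A\setminus B)+\cost(B\setminus A)\le\cost(A)+\cost(B).
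\end{equation}
Insert the given sets one at a time into a family of disjoint sets. To insert
$A$, go through the members $B$ of the family. If
$\cost(B\setminus A)\le\cost(B)$, replace $B$ by $B\setminus A$. Otherwise
replace $A$ by $A\setminus B$, which is cheaper by \eqref{eq:posi}. Each step
makes $A$ and $B$ disjoint, preserves their union, and increases no cost. After
the pass, add $A$ to the family and discard empty sets. The test for $B$ takes
$\mathcal{O}(n|B|)$ operations, so a pass takes $\mathcal{O}(n^2)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:one} to every $z\in V$, and then apply
Lemma~\ref{lem:agg}. The failure probability is at most $ne^{-2n}\le2^{-n}$, and
the ratio never exceeds $2$. The deterministic algorithm uses only the sets of
Corollary~\ref{cor:two}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:mc}]
Let $M$ be the total edge weight. Turn each source-sink pair into a negative edge
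of weight $2M+1$, possibly parallel to a positive edge. Then $t\le2T$. A
partition that separates all pairs has the same value in both problems, and this
value is at most $M$. Every other partition has a cluster of cost more than $2M$.
So the two optima coincide, and every clustering within a factor $2$ of the
optimum separates all pairs. Apply Theorem~\ref{thm:main}. \qed
\end{proof}

\section{Minor-Closed Graph Families}

By Lemma~\ref{lem:ratio}, it suffices to show that a hub system of size
polynomial in $r$ exists. We use the sparse cover theorem of Conroy and Filtser,
with their parameter $\varepsilon$ set to $1$.

\begin{theorem}[\cite{CF}]\label{thm:cover}
Let $G$ be a graph with edge lengths and no $K_r$ minor, and let $\sigma>0$.
There is a family of vertex sets such that, in the shortest path metric of $G$,
every set has diameter at most $\sigma$, every ball of radius $\sigma/9$ lies in
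some set, and every vertex lies in $\mathcal{O}(r^4)$ sets.
\end{theorem}

Edges of length zero may be contracted first, and components may be treated
separately.

\begin{lemma}\label{lem:hubs}
If $G$ has no $K_r$ minor, there is a hub system of size $\mathcal{O}(r^4)$.
\end{lemma}
\begin{proof}
The two links of an edge of $G$ have the same length. Give the edge that length.
A path of links then projects to a walk in $G$ of the same length. Conversely, a
path in $G$ lifts to a path of links of the same length, starting at either
literal of its first vertex.

Apply Theorem~\ref{thm:cover} with $\sigma=\theta/2$, and pick a vertex $v_C$ in
each set $C$. Let $a\in\Gamma$ be a literal of the vertex $u$. Define
\[
H(a)=\big\{p:\ p\in\{v_C,\bar v_C\}\text{ for some }C\ni u,
\text{ and }D(a,p)\le\theta\big\}.
\]
This set has $\mathcal{O}(r^4)$ elements. Suppose that $D(a,b)\le\theta/20$.
Then the vertices of $a$ and $b$ are at distance at most $\theta/20<\sigma/9$ in
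$G$, so they lie in a common set $C$. Lift a shortest path from $u$ to $v_C$,
starting at $a$. It ends at some $p\in\{v_C,\bar v_C\}$ with
$D(a,p)\le\theta/2$. Then $D(b,p)\le\theta$, so $p\in H(a)\cap H(b)$. \qed
\end{proof}

Lemmas~\ref{lem:ratio}, \ref{lem:agg} and~\ref{lem:hubs} prove
Theorem~\ref{thm:minor} for correlation clustering. The statement for multicut
follows by the reduction in the proof of Theorem~\ref{thm:mc}.

\section{Min-Max Correlation Clustering on Complete Graphs}

In this section every two vertices are joined by exactly one edge, and all
weights lie in $[1,W]$. Let $N[v]$ consist of $v$ and its positive neighbors.

\begin{lemma}\label{lem:nbhd}
If $z\in S$ and $\cost(S)<\cost(\{z\})$, then
$|S\mathbin{\triangle}N[v]|<2W$ for some $v\in S$.
\end{lemma}
\begin{proof}
Call an edge \emph{bad} if it is counted in $\cost(S)$. Let $K$ be the set of
positive neighbors of $z$ in $S$, and let $F$ be the set of bad edges not
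incident to $z$. The positive edges from $z$ to $V\setminus S$ are counted in
both $\cost(S)$ and $\cost(\{z\})$. The rest of $\cost(S)$ is at least $|F|$, and
the rest of $\cost(\{z\})$ is at most $W|K|$. Hence $|F|<W|K|$, and in particular
$K\ne\emptyset$.

Let $v\in K$. Since the graph is complete, $S\mathbin{\triangle}N[v]$ is exactly
the set of vertices joined to $v$ by a bad edge. The edge $vz$ is not bad, so all
bad edges at $v$ lie in $F$. Therefore
\[
\sum_{v\in K}|S\mathbin{\triangle}N[v]|\le2|F|<2W|K|,
\]
and some $v\in K$ is as required. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:complete}]
List all singletons and all sets $N[v]\mathbin{\triangle}Y$ with $v\in V$ and
$|Y|<2W$. For each $z$, choose a cheapest listed set that contains $z$. By
Lemma~\ref{lem:nbhd} its cost is $\OPT_z$. Lemma~\ref{lem:agg} turns the chosen
sets into an optimal clustering. The list has $n^{\mathcal{O}(W)}$ members.

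In the unweighted case $|Y|\le1$, so the list has $\mathcal{O}(n^2)$ members. We
compute each $\cost(N[v])$ in time $\mathcal{O}(n^2)$, and from it each
$\cost(N[v]\mathbin{\triangle}\{u\})$ in time $\mathcal{O}(n)$. Choosing the set
for one $z$ takes time $\mathcal{O}(n^2)$. The total is $\mathcal{O}(n^3)$. \qed
\end{proof}

\section{Hardness of Approximation}

We now prove Theorem~\ref{thm:hard}. In both reductions the input is a graph
$(U,F)$ with $|U|=m$ and $F\ne\emptyset$.

\subsection{Reduction from Vertex Cover}

This is the star construction that Garg, Vazirani and Yannakakis~\cite{GVY} used
for min-sum multicut. See also~\cite{ACKMT} for the connected min-max variant.

\begin{proof}[of Theorem~\ref{thm:hard}(a)]
Join a new vertex $z$ to all of $U$ by positive edges, and make the edges of $F$
negative. All weights are $1$. For multicut, use $F$ as the set of pairs instead.

Let $C$ be a vertex cover. The cluster $\{z\}\cup(U\setminus C)$ and the
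singletons of $C$ form a partition of value $|C|$ that separates all pairs.
Conversely, let $S$ be the part that contains $z$ in any solution. Take
$U\setminus S$ together with one endpoint of each edge of $F$ inside $S$. This is
a vertex cover of size at most $\cost(S)$. So the reduction preserves the
approximation ratio. \qed
\end{proof}

\subsection{Reduction from Min UnCut}

\begin{proof}[of Theorem~\ref{thm:hard}(b)]
By the proof of Theorem~\ref{thm:mc}, we may assume that the given algorithm is
for multicut. Write $\gamma=\gamma(2m+1)$. Let $(U,F)$ have positive integer
weights $w$ and Min UnCut value $\mathrm{opt}$. The case $\mathrm{opt}=0$ is a
bipartiteness test. Otherwise, by trying all powers of two, we may assume that
we know $\beta$ with $\mathrm{opt}\le\beta\le2\,\mathrm{opt}$. Put
$\Lambda=8\beta/\gamma$.

Form a graph on $U\cup\bar U$ with edges $\{u,\bar v\}$ and $\{\bar u,v\}$ of
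weight $w(uv)$ for every $uv\in F$. Let $b(X)$ be its cut function. A consistent
set $X$ is a partial solution: it \emph{assigns} $u$ to the left side if
$u\in X$, and to the right side if $\bar u\in X$. An optimal solution gives a set
$X^*$ that assigns every vertex and has $b(X^*)=2\,\mathrm{opt}$.

\emph{Step 1: one partial solution.} Let $p$ be a probability distribution on
$U$, and let $p(X)$ be the mass of the vertices assigned by $X$. Add a vertex $z$
and join it to both $u$ and $\bar u$ by edges of weight $\Lambda p(u)$. Let the
source-sink pairs be $(u,\bar u)$ for $u\in U$. The set $\{z\}\cup X^*$ and its
complement form a solution of value at most $\Lambda+2\beta$. In the partition
returned by the algorithm, the part containing $z$ is $\{z\}\cup X$ for a
consistent $X$. It satisfies
\[
\Lambda\big(2-p(X)\big)+b(X)\le(2-\gamma)(\Lambda+2\beta)
\le2\Lambda-\gamma\Lambda+4\beta=2\Lambda-\gamma\Lambda/2 .
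\]
That is,
\begin{equation}\label{eq:oracle}
p(X)-b(X)/\Lambda\ge\gamma/2 .
\end{equation}
A guess of $\beta$ for which \eqref{eq:oracle} ever fails is discarded.

\emph{Step 2: a distribution of partial solutions.} Run the multiplicative
weights algorithm with $U$ as the set of experts. In each round, apply Step 1 to
the current distribution $p$, and give expert $u$ the loss
$\mathbf{1}[X\text{ assigns }u]-b(X)/\Lambda$. By \eqref{eq:oracle}, the losses
lie in $[-1,1]$ and their mean under $p$ is at least $\gamma/2$. After
$\mathcal{O}(\gamma^{-2}\log m)$ rounds the average regret is at most
$\gamma/4$~\cite{AHK}. So if $X$ is the set from a uniformly random round, then
for all $u\in U$,
\[
\Pr[X\text{ assigns }u]\ge q:=\E b(X)/\Lambda+\gamma/4 .
\]

\emph{Step 3: a full solution.} As in the rounding of Kleinberg and
Tardos~\cite{KT}, draw independent copies of $X$, and give each vertex its side
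in the first copy that assigns it. This takes expected polynomial time because
$q\ge\gamma/4$.

For $uv\in F$, let $\mathcal{B}_{uv}$ be the event that $X$ assigns exactly one
of $u,v$, or assigns both to the same side. In this event $X$ cuts
$\{u,\bar v\}$ or $\{\bar u,v\}$. Hence
$\sum_{uv\in F}w(uv)\Pr[\mathcal{B}_{uv}]\le\E b(X)$. The edge $uv$ ends up uncut
only if $\mathcal{B}_{uv}$ holds for the first copy that assigns $u$ or $v$. This
has probability
\[
\frac{\Pr[\mathcal{B}_{uv}]}{\Pr[X\text{ assigns }u\text{ or }v]}
\le\frac{\Pr[\mathcal{B}_{uv}]}{q}.
\]
The expected uncut weight is therefore at most
$\E b(X)/q\le\Lambda\le16\,\mathrm{opt}/\gamma$. \qed
\end{proof}

\end{document}
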